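# A maximum principle for the stability of magnetic order in many-electron systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyao (arXiv:2108.05104) proved that the total spin of many-electron ground states is stable under coupling to an environment, and applied this to eight Heisenberg, Hubbard, Kondo and Nagaoka Hamiltonians, with and without phonons. The difficult input is the ergodicity of the eight heat semigroups, whose proofs are spread over several papers. We give a short, self-contained proof of the stability theorem and of all eight cases. One elementary maximum principle replaces the ergodicity proofs, and a product of singlets identifies the spin.

## 1. Previous results and what is new

The ground-state spin was determined by Marshall and Lieb–Mattis [2] for bipartite antiferromagnets, by Lieb [3] for the half-filled Hubbard model, and by Yanagisawa–Shimoi and Tsunetsugu [4] for the Kondo lattice. The one-hole case is due to Nagaoka and Thouless, and in its general form to Tasaki [5]. Freericks and Lieb [6] treated electron–phonon models without Coulomb repulsion. With both repulsion and phonons, the results are due to Miyao [7, 8, 9] and Miyao–Tominaga [10].

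The main result of [1] unifies this theory. It has two parts:

- an abstract stability theorem, which assumes that the heat semigroup is ergodic with respect to a cone;
- ergodicity, and the value of the spin, for eight Hamiltonians.

Nearly all the work lies in the second part. In [1], a Duhamel expansion reduces ergodicity to finding a strictly positive term in the series. The model-by-model verification is referred to other papers, including [7–10]. The Kondo model with phonons and merely semidefinite effective repulsion needs a further operator inequality, and [10] singles this case out as a main difficulty.

I know of no simpler published proof covering the half-filled repulsive models with phonons. Among recent alternatives, Wei–Zhao [11] use a stochastic support theorem for Bose–Hubbard models, and Katsura–Miyao [12] use a polaron comparison for one-hole models.

**What is new.** We prove both parts in full, with the following simplifications.

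1. All eight ergodicity statements follow from one lemma (Section 4). Its proof is the second-derivative test at a point of maximal rank. No expansion terms or path integrals have to be analysed.
2. The semidefinite Kondo case reduces to one commutator identity.
3. The spin is read off from an explicit vector. No reference Hamiltonian or chain of intermediate models is needed.

The conclusions are also somewhat stronger than in [1]. Every semigroup improves positivity at every positive time. The number of sites may be odd. The electron–phonon coupling matrix need not be symmetric or have constant row sums.

**Borrowed ideas.** Writing states as matrices and studying their kernels is Lieb's idea [3], extended to matrix-valued functions in [6]. Testing a matrix heat equation on null vectors is familiar from Hamilton's maximum principle [13]. We use the Lang–Firsov transformation [14] as in [7], and the one-hole basis of Tasaki [5]. That singlet products obey Marshall's sign rule is well known [15]. The abstract part is the Perron–Frobenius argument [16] combined with the overlap argument of [2], as in [1]; I claim no novelty for it.

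**Standard facts used.** Besides linear algebra and the representations of SU(2), we use only the following textbook facts.

- *Trotter–Kato formula.* If $A,B$ are self-adjoint, bounded below, and have a dense common form domain, then $(e^{-\beta A/n}e^{-\beta B/n})^n$ converges strongly to the semigroup of their form sum.
- *Interior regularity.* A locally square-integrable solution of a system $(\partial_s-\kappa\Delta)u=a(q)u$, with $\kappa>0$ and $a$ smooth, is smooth.
- *Harmonic oscillator.* It has compact resolvent, core $C_c^\infty$, and a strictly positive heat kernel. By Kato–Rellich, the first two properties survive bounded symmetric perturbations and symmetric perturbations linear in position and momentum.
- *Self-dual cones.* If $\mathcal C$ is self-dual, every vector is uniquely $\psi_1+i\psi_2$ with $\psi_1,\psi_2$ *real*, that is, in $\mathcal C-\mathcal C$. Every real vector is a difference of two orthogonal vectors of $\mathcal C$.

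## 2. Statements

### The stability theorem

A *spin system* is a Hilbert space $\mathcal H$ with a unitary representation of SU(2) and a self-dual cone $\mathcal C_M$ in each sector $\mathcal H_M=\ker(S^z-M)$. Finitely many spin values occur. They are either all integers, in which case we put $\mu=0$, or all half-odd integers, in which case we put $\mu=\frac12$.

A vector of $\mathcal H_M$ is *strictly positive* if its inner product with every nonzero vector of $\mathcal C_M$ is positive. A vector of total spin $S$ is *magnetic* if its components in the sectors $|M|\le S$ are strictly positive.

A self-adjoint operator $H$ is *adapted* if it commutes with SU(2), has a ground state, and has an *ergodic* semigroup in each sector. Ergodicity means that $e^{-\beta H}$ preserves $\mathcal C_M$, and that for any nonzero $\xi,\eta\in\mathcal C_M$ we have $\langle\xi,e^{-\beta H}\eta\rangle>0$ for some $\beta\ge0$.

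A spin system $\mathcal H'$ *extends* $\mathcal H$ if there is an isometry $\mathcal H\to\mathcal H'$ that intertwines the spin operators and maps each $\mathcal C_M$ into $\mathcal C'_M$. Every member of a stability class in [1] extends the root of that class.

**Theorem A.** *Suppose $\mathcal C_\mu$ contains a nonzero vector $\chi$ of total spin $S$, for instance the $\mu$-component of a magnetic vector. Then in $\mathcal H$ and in every extension of $\mathcal H$:*

1. *every magnetic vector has total spin $S$;*
2. *the ground space of every adapted Hamiltonian is a single multiplet of spin $S$, and it contains a magnetic vector.*

*In particular, if $S=s|\Lambda_n|+o(|\Lambda_n|)$ along a sequence of lattices $\Lambda_n$, then the ground states of all these Hamiltonians have spin density $s$.*

### The models

Let $V=I\sqcup F$ be a finite set of itinerant and localized sites. With the usual electron operators, $r\ge0$ phonon modes $b_j$, and $\omega>0$, let

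$$
\begin{aligned}
H={}&\sum_{x,y\in I}\sum_{\sigma}t_{xy}c^*_{x\sigma}c_{y\sigma}
+\frac12\sum_{x,y\in I}U_{xy}(n_x-1)(n_y-1)
+\sum_{\{x,y\}\subset V}J_{xy}\,\mathbf S_x\cdot\mathbf S_y\\
&+\sum_{x\in I}\sum_{j=1}^r g_{xj}(n_x-1)(b_j+b_j^*)+\omega\sum_{j=1}^r b_j^*b_j .
\end{aligned}\tag{1}
$$

All coefficients are real, $t$ and $U$ are symmetric, and the exchange sum runs over pairs of distinct sites.

**Model I (half filling).** There are $|V|$ electrons, and $n_x=1$ for $x\in F$. Let $V=A\sqcup B$ with $|A|\ge|B|$. Put $\gamma_x=1$ on $A$ and $\gamma_x=-1$ on $B$. Assume:

- **(H1)** $t_{xy}=0$ unless $\gamma_x\gamma_y=-1$. Also $\gamma_x\gamma_yJ_{xy}\le0$, and every bond with $J_{xy}\neq0$ has an end in $F$.
- **(H2)** The bonds with $t_{xy}\ne0$ or $J_{xy}\neq0$ connect $V$.
- **(H3)** The matrix $W=U-\frac2\omega gg^{\mathsf T}$ is positive semidefinite. Its principal submatrix on $I_0$ is positive definite, where $I_0$ is the possibly empty set of itinerant sites that meet no exchange bond.

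**Model II (one hole).** Here $F=\emptyset$ and $J=0$. There are $|V|-1$ electrons, and (1) is compressed to the states without double occupancy. The matrices $U$ and $g$ are arbitrary, and $t_{xy}\ge0$ for $x\neq y$. Assume the connectivity condition: any two configurations with the same $S^z$ are linked by moves of an electron into the hole along bonds with $t_{xy}>0$.

**Theorem B.** *In both models, with the cones defined in Sections 5 and 6, $e^{-\beta H}$ maps every nonzero vector of $\mathcal C_M$ to a strictly positive vector, for every $M$ and every $\beta>0$. The ground space is a single multiplet, of spin*

$$
S=\tfrac12(|A|-|B|)\quad\text{in Model I},\qquad S=\tfrac12(|V|-1)\quad\text{in Model II}.
$$

*The ground space of any adapted Hamiltonian on any extension is a single multiplet of the same spin.*

In both models $H$ commutes with SU(2). It is a harmonic oscillator with a perturbation of the kind listed above, so it has a ground state and operator identities can be checked on $C_c^\infty$. Given Theorem A, it therefore suffices to prove the positivity statement and to exhibit $\chi$.

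## 3. Proof of Theorem A

The image of $\chi$ in an extension has the same properties as $\chi$, so we may work in $\mathcal H$. A strictly positive vector of $\mathcal H_\mu$ is not orthogonal to $\chi$. If it has a definite total spin, that spin must therefore be $S$. This proves (1).

Let $H$ be adapted, with ground energy normalized to $0$. The semigroup preserves real vectors, so the ground states in each sector are spanned by real ones. Write a real ground state as $\psi=\psi_+-\psi_-$, with $\psi_\pm\in\mathcal C_M$ orthogonal. Put $|\psi|=\psi_++\psi_-$, which has the same norm as $\psi$. For all $\beta\geq 0$,

$$
4\langle\psi_+,e^{-\beta H}\psi_-\rangle=\langle|\psi|,e^{-\beta H}|\psi|\rangle-\|\psi\|^2\le0 .
$$

By ergodicity one of $\psi_\pm$ vanishes, so after a change of sign $\psi\in\mathcal C_M$. Since $\langle\eta,\psi\rangle=\langle\eta,e^{-\beta H}\psi\rangle$ for all $\beta$, ergodicity also shows that $\psi$ is strictly positive. Hence no two real ground states in one sector are orthogonal, and each sector contains at most one ground state up to a scalar.

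Every multiplet meets $\mathcal H_\mu$ in exactly one dimension. So the ground space is a single multiplet. The sum of its strictly positive vectors, one from each sector that it meets, is magnetic. By (1) its spin is $S$. ∎

## 4. The maximum principle

Let $\Omega$ be a finite set partitioned into blocks. Let $\mathcal A$ be the algebra of block-diagonal $\Omega\times\Omega$ matrices, with inner product $\operatorname{tr}X^*Y$. In $L^2(\mathbb R^r;\mathcal A)$ consider the self-dual cone

$$
\mathcal C=\{\Psi:\ \Psi(q)\text{ is positive semidefinite for a.e. }q\}.
$$

When $r=0$, the space is $\mathcal A$ itself and $\Delta=0$.

Let $K(q)\in\mathcal A$ be smooth and Hermitian, with $-c\le K(q)\le c(1+|q|^2)$ for some $c>0$. Let $\mathcal L$ be a finite list of matrices, permuted by taking adjoints, with $L\mathcal AL^*\subset\mathcal A$ for each $L\in\mathcal L$. For $\kappa>0$ define the form sum

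$$
\mathsf H=-\kappa\Delta+h(q),\qquad h(q)X=K(q)X+XK(q)-\sum_{L\in\mathcal L}LXL^*. \tag{2}
$$

**Lemma.** *Assume:*

- **(D)** *Every orthogonal projection in $\mathcal A$ that commutes with $\mathcal L$ is diagonal.*
- **(C)** *For each $q$, the nonzero off-diagonal entries of $K(q)$ and of the matrices in $\mathcal L$ form a connected graph on $\Omega$.*

*Then for $0\ne\Psi\in\mathcal C$ and $\beta>0$, the matrix $(e^{-\beta\mathsf H}\Psi)(q)$ is positive definite for a.e. $q$. In particular, $e^{-\beta\mathsf H}\Psi$ is strictly positive.*

**Proof.** *Step 1: it suffices to find one point of full rank.* The map $\Phi X=\sum_L LXL^*$ preserves positivity, so $e^{s\Phi}X\ge X$ for $X\ge0$ and $s\geq0$. The product formula gives

$$
e^{-sh(q)}X\ \ge\ e^{-sK(q)}Xe^{-sK(q)}\ \ge\ 0 .
$$

In particular $e^{-sh(q)}\mathbf 1\ge e^{-sw(q)}\mathbf 1$, where $w(q)=2c(1+|q|^2)$. The operator $e^{s\kappa\Delta}$ has a positive scalar kernel. So a second use of the product formula shows that $e^{-s\mathsf H}$ preserves $\mathcal C$, and that

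$$
e^{-s\mathsf H}(f\mathbf 1)\ \ge\ \big(e^{-s(-\kappa\Delta+w)}f\big)\mathbf 1\qquad\text{for scalar }f\ge0. \tag{3}
$$

The right side is positive definite everywhere if $f\ne0$ and $s>0$.

Put $u(s,\cdot)=e^{-s\mathsf H}\Psi$. For $s>0$ this function is smooth, positive semidefinite, and solves

$$
\partial_su=\kappa\Delta u-Ku-uK+\sum_L LuL^*. \tag{4}
$$

Suppose $u(s_0,q_0)$ is positive definite at one point with $0<s_0<\beta$. By continuity, $u(s_0,\cdot)\ge f\mathbf 1$ for some nonzero $f\ge0$. Then (3) with $s=\beta-s_0$ proves the lemma.

*Step 2: every kernel is a coordinate subspace.* Suppose $u(s,q)v=0$, with $s>0$. The nonnegative function $\phi=\langle v,uv\rangle$ vanishes at $(s,q)$, so $\partial_s\phi=0$ and $\Delta\phi\ge0$ there. At this point the $K$ terms drop out of (4), leaving

$$
0=\kappa\Delta\phi+\sum_L\langle L^*v,uL^*v\rangle .
$$

All terms are nonnegative, so $uL^*v=0$ for each $L$.

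Thus $\ker u(s,q)$ is invariant under $\mathcal L$, which is closed under adjoints. The projection onto this kernel lies in $\mathcal A$ and commutes with $\mathcal L$. By (D),

$$
\ker u(s,q)=\operatorname{span}\{e_\sigma:\sigma\in Z(s,q)\},\qquad Z(s,q)=\{\sigma\in\Omega:u_{\sigma\sigma}(s,q)=0\}.
$$

*Step 3: the smallest kernel is zero.* Choose $(s_0,q_0)\in(0,\beta)\times\mathbb R^r$ such that $Z=Z(s_0,q_0)$ has the fewest elements. Since $e^{-s\mathsf H}$ is injective, $Z\ne\Omega$. Near this point $Z(s,q)\subset Z$ by continuity, and hence $Z(s,q)=Z$ by minimality.

For $\sigma\in Z$, the vector $ue_\sigma$ therefore vanishes on a neighbourhood, together with its derivatives. Apply (4) to $e_\sigma$ and use $uL^*e_\sigma=0$. This gives $uKe_\sigma=0$.

So $\operatorname{span}\{e_\sigma:\sigma\in Z\}$ is invariant under $K(q_0)$ as well as $\mathcal L$. No edge of the graph in (C) leaves $Z$. Since $Z\neq\Omega$, we get $Z=\emptyset$, and Step 1 applies. ∎

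## 5. Proof of Theorem B for Model I

### States as matrices

Fix the sector $M=k-|V|/2$, and order $V$. Let $\Omega$ be the set of $k$-element subsets of $V$. It indexes the usual basis for $k$ spinless fermions $a_x$ on $V$. Let $E_{xy}$ be the real matrix of $a_x^*a_y$ in this basis, and put $\nu_x=E_{xx}$.

Let $|\!\Downarrow\rangle$ be the state with one down electron at each site, and put $d_x^*=\gamma_xc_{x\downarrow}$. The operators $c_{x\uparrow}$ and $d_x$ satisfy the canonical anticommutation relations and annihilate $|\!\Downarrow\rangle$. For $X=\{x_1<\dots<x_k\}$ and $Y=\{y_1<\dots<y_k\}$, set

$$
v_{XY}=c^*_{x_1\uparrow}\cdots c^*_{x_k\uparrow}\,d^*_{y_k}\cdots d^*_{y_1}|\!\Downarrow\rangle .
$$

These vectors form an orthonormal basis of the half-filled states with $S^z=M$. Pairing the operators from the middle outwards gives

$$
v_{XX}=\prod_{x\in X}(\gamma_xS_x^+)\,|\!\Downarrow\rangle. \tag{5}
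$$

Identify $\sum\Psi_{XY}v_{XY}$ with the matrix $\Psi$. Then $d_x^*d_y$ acts as $\Psi\mapsto\Psi E_{xy}^{\mathsf T}=\Psi E_{yx}$. Therefore

$$
c^*_{x\uparrow}c_{y\uparrow}:\ \Psi\mapsto E_{xy}\Psi,\qquad
c^*_{x\downarrow}c_{y\downarrow}:\ \Psi\mapsto\delta_{xy}\Psi-\gamma_x\gamma_y\Psi E_{xy}. \tag{6}
$$

Put $m_x=\nu_x-\frac12$. For $x\ne y$ we have $S_x^+S_y^-=-(c^*_{x\uparrow}c_{y\uparrow})(c^*_{y\downarrow}c_{x\downarrow})$. So (6) gives

$$
(n_x-1)\Psi=[\nu_x,\Psi],\qquad
S^z_x\Psi=\tfrac12(m_x\Psi+\Psi m_x),\qquad
S_x^+S_y^-\Psi=\gamma_x\gamma_yE_{xy}\Psi E_{yx}. \tag{7}
$$

The constraint on $F$ says that $\Psi$ commutes with $\nu_y$ for every $y\in F$. Equivalently, $\Psi$ lies in the block-diagonal algebra $\mathcal A$ whose blocks are labelled by $X\cap F$.

Represent the phonons on $L^2(\mathbb R^r)$ by $b_j=(p_j-iq_j)/\sqrt2$, where $p_j=-i\partial_j$. The sector is now $L^2(\mathbb R^r;\mathcal A)$, and we take $\mathcal C_M=\mathcal C$.

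### The Hamiltonian has the form (2)

**Phonons.** Put $D_j=\frac{\sqrt2}{\omega}\sum_xg_{xj}(n_x-1)$. The second line of (1) equals

$$
\frac\omega2\sum_j\big((p_j+D_j)^2+q_j^2-1\big)-\frac\omega2\sum_jD_j^2 .
$$

The last term changes $U$ into $W$.

Conjugation by the Lang–Firsov unitary $\Gamma=e^{iq\cdot D}$ changes $p_j+D_j$ into $p_j$, and it fixes all $n_x$ and $\mathbf S_x$. By (7),

$$
(\Gamma\Psi)(q)=R(q)\Psi(q)R(q)^*,\qquad R(q)=\exp\Big(\frac{i\sqrt2}{\omega}\sum_{x,j}g_{xj}q_j\nu_x\Big).
$$

Since $R(q)$ is a diagonal unitary, $\Gamma\mathcal C=\mathcal C$. It therefore suffices to treat $\Gamma H\Gamma^*$.

**Hopping.** By (6) and (H1), the hopping term acts as $\Psi\mapsto T\Psi+\Psi T$, where $T=\sum t_{xy}E_{xy}\in\mathcal A$. Conjugation by $\Gamma$ replaces $T$ by $RTR^*$.

**Repulsion.** For $z\in I$ put $Q_z=\sum_x(W^{1/2})_{zx}\nu_x$. The repulsion term acts as

$$
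\frac12\sum_z[Q_z,[Q_z,\Psi]]=\frac12\sum_z(Q_z^2\Psi+\Psi Q_z^2)-\sum_zQ_z\Psi Q_z .
$$

**Exchange.** If $y\in F$, then $m_y$ commutes with $\Psi$. By (7) and (H1),

$$
J_{xy}\,\mathbf S_x\cdot\mathbf S_y\,\Psi=\frac{J_{xy}}2(m_xm_y\Psi+\Psi m_xm_y)-\frac{|J_{xy}|}2(E_{xy}\Psi E_{yx}+E_{yx}\Psi E_{xy}).
$$

Altogether, $\Gamma H\Gamma^*$ has the form (2), with $\kappa=\omega/2$ and

$$
K(q)=R(q)TR(q)^*+\frac12\sum_zQ_z^2+\frac12\sum_{\{x,y\}}J_{xy}m_xm_y+\frac\omega4(|q|^2-r).
$$

The list $\mathcal L$ consists of the $Q_z$ and of $\sqrt{|J_{xy}|/2}\,E_{xy}$ for both orientations of each exchange bond. The inclusion $E_{xy}\mathcal AE_{yx}\subset\mathcal A$ follows from $[\nu_z,E_{xy}]=(\delta_{zx}-\delta_{zy})E_{xy}$.

### The two conditions

**(D).** Let $P\in\mathcal A$ commute with $\mathcal L$. It commutes with $\nu_y$ for $y\in F$. For each exchange bond it also commutes with

$$
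[E_{xy},E_{yx}]=\nu_x-\nu_y .
$$

Hence it commutes with $\nu_x$ for every $x\notin I_0$. For the Kondo lattice $I_0$ is empty, which is why $W\ge0$ suffices there.

In general, consider the subspace of all $\alpha\in\mathbb R^I$ such that $P$ commutes with $\sum\alpha_x\nu_x$. It contains the range of $W^{1/2}$ and the coordinate vectors of $I\setminus I_0$. A vector orthogonal to it lies in $\ker W$ and is supported on $I_0$, so it vanishes by (H3). Thus $P$ commutes with every $\nu_x$, and is therefore diagonal.

**(C).** Suppose $Y$ arises from $X$ by moving one point from $y$ to $x$. Then $(E_{xy})_{YX}=\pm1$. Along a hopping bond, $|K(q)_{YX}|=|t_{xy}|\ne0$. Along an exchange bond, $L_{YX}\ne0$ for some $L\in\mathcal L$. By (H2), the transpositions along bonds generate all permutations of $V$. So these moves connect $\Omega$.

The lemma now gives the positivity statement.

### The spin

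Put $S=\frac12(|A|-|B|)$. Choose any injection $\pi:B\to A$, and let $A'=A\setminus\pi(B)$, so that $|A'|=2S$. Define

$$
\chi=\Big(\sum_{x\in A'}S_x^+\Big)^{S+\mu}\ \prod_{y\in B}\big(S^+_{\pi(y)}-S^+_y\big)\,|\!\Downarrow\rangle .
$$

This is a product of $|B|$ singlets and a nonzero symmetric state of $2S$ spins. It has total spin $S$ and $S^z=\mu$.

Every factor is a sum of operators $\gamma_xS_x^+$. By (5), $\chi$ is therefore a diagonal matrix with nonnegative entries. Multiplied by the Gaussian phonon vacuum, it lies in $\mathcal C_\mu$. Theorem A completes the proof. ∎

## 6. Proof of Theorem B for Model II

Let $\Omega$ be the set of one-hole configurations with $S^z=M$. Suppose $\sigma\in\Omega$ has its hole at $x$. Fill the hole with a spin $\epsilon$, and let $\Theta$ be the resulting product of creation operators, in site order, applied to the vacuum. Put $|\sigma\rangle=c_{x\epsilon}\Theta$. This vector does not depend on $\epsilon$.

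Suppose $\tau$ arises from $\sigma$ by moving the electron at $y$ into the hole. Take $\epsilon$ to be the spin of that electron. Then

$$
c^*_{x\epsilon}c_{y\epsilon}|\sigma\rangle=c^*_{x\epsilon}c_{y\epsilon}c_{x\epsilon}\Theta=-c_{y\epsilon}\Theta=-|\tau\rangle .
$$

This time represent the phonons by $b_j=(q_j+ip_j)/\sqrt2$. Let $\mathcal C_M$ be the cone of wave functions with all components $\psi_\sigma(q)\ge0$. In this basis

$$
(H\psi)_\tau=-\frac\omega2\Delta\psi_\tau+v_\tau(q)\psi_\tau-\sum_{\sigma}a_{\tau\sigma}\psi_\sigma .
$$

Here $v_\tau$ is $\frac\omega2|q|^2$ plus a real affine function. The coefficient $a_{\tau\sigma}=a_{\sigma\tau}$ equals $t_{xy}\geq0$ for a move as above, and is zero otherwise.

Regard $\psi$ as a diagonal matrix. Then $H$ has the form (2), where

- $\mathcal A$ is the algebra of diagonal matrices;
- $K=\frac12\operatorname{diag}(v_\tau)$;
- $\mathcal L$ consists of the matrices $\sqrt{a_{\tau\sigma}}\,e_\tau e_\sigma^*$.

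Condition (D) is automatic, and (C) is the connectivity condition. The lemma gives the positivity statement.

Finally, a configuration with all spins up has total spin $S=(|V|-1)/2$. The lowering operator $S^-$ has nonnegative entries in our basis. Apply $(S^-)^{S-\mu}$ to such a configuration and multiply by the phonon vacuum. The result is a nonzero vector $\chi\in\mathcal C_\mu$ of spin $S$. Theorem A completes the proof. ∎

## 7. Recovering the statements of [1]

Theorem A gives the abstract stability results of [1]: Theorems 3.8, 3.19, 4.4 and 4.13, Proposition 3.13, and their corollaries. With the two vectors $\chi$, it gives the spin and spin density throughout the Marshall–Lieb–Mattis and Nagaoka–Thouless classes (Theorems 5.3(i)–(iii) and 6.3(i)–(iii)).

Theorem B gives all eight parts of [1, Theorem B.1], and the resulting ground-state theorems:

| Hamiltonians in [1] | Specialization | Spin |
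|---|---|---|
| Lieb–Mattis and Heisenberg (Thms. 5.3, 5.13) | Model I, $F=V=\Lambda$ | $\frac12\big\lvert\lvert\Lambda_A\rvert-\lvert\Lambda_B\rvert\big\rvert$ |
| Hubbard and Holstein–Hubbard (Thms. 5.17, 5.20) | Model I, $I=V=\Lambda$, $W>0$ | $\frac12\big\lvert\lvert\Lambda_A\rvert-\lvert\Lambda_B\rvert\big\rvert$ |
| Kondo, without and with phonons (Thms. 5.24, 5.26) | Model I, $I$ and $F$ copies of $\Lambda$, $W\ge0$ | $0$ if $J>0$; $\big\lvert\lvert\Lambda_A\rvert-\lvert\Lambda_B\rvert\big\rvert$ if $J<0$ |
| Nagaoka, without and with phonons (Thms. 6.8, 6.11) | Model II, $V=\Lambda$ | $\frac12(\lvert\Lambda\rvert-1)$ |

In the Kondo case, the localized copy of $x$ is given the sign $-\operatorname{sgn}(J)\gamma_x$.

Our cones are those of [1, Appendix B], up to an irrelevant overall sign in each sector. Our phonon representation in Model I incorporates the rotation $e^{-i\pi N_{\rm ph}/2}$ made there. The connectivity assumption, phrased in [1] through spanning trees, is stated here directly for the finite bond graph, as in [7, 10].

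The cone inclusions between models recorded in [1] are also immediate. A nonnegative diagonal matrix is a positive block matrix, and multiplication by the phonon vacuum preserves positivity. The further condition $P\mathcal C'=\mathcal C$ in [1], where $P$ projects onto the smaller space, is automatic. Indeed, for $\psi\in\mathcal C'$ and $\eta\in\mathcal C\subset\mathcal C'$ we have $\langle\eta,P\psi\rangle=\langle\eta,\psi\rangle\ge0$, so $P\psi\in\mathcal C$ by self-duality.

The paper [1] also describes these cones through weights on von Neumann algebras and their inductive limits. We do not reprove that description, since none of the conclusions on ergodicity, degeneracy, total spin or spin density requires it.

## References

1. T. Miyao, *An algebraic approach to revealing magnetic structures of ground states in many-electron systems*, arXiv:2108.05104.
2. W. Marshall, Proc. Roy. Soc. A **232** (1955) 48; E. Lieb and D. Mattis, J. Math. Phys. **3** (1962) 749.
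3. E. H. Lieb, *Two theorems on the Hubbard model*, Phys. Rev. Lett. **62** (1989) 1201.
4. T. Yanagisawa and Y. Shimoi, Phys. Rev. Lett. **74** (1995) 4939; H. Tsunetsugu, Phys. Rev. B **55** (1997) 3042.
5. D. J. Thouless, Proc. Phys. Soc. **86** (1965) 893; Y. Nagaoka, Phys. Rev. **147** (1966) 392; H. Tasaki, Phys. Rev. B **40** (1989) 9192.
6. J. K. Freericks and E. H. Lieb, *The ground state of a general electron-phonon Hamiltonian is a spin singlet*, Phys. Rev. B **51** (1995) 2812, arXiv:cond-mat/9407026.
7. T. Miyao, *Rigorous results concerning the Holstein–Hubbard model*, arXiv:1402.5202.
8. T. Miyao, *Nagaoka's theorem in the Holstein–Hubbard model*, arXiv:1611.08659.
9. T. Miyao, *Stability of ferromagnetism in many-electron systems*, arXiv:1712.05529.
10. T. Miyao and H. Tominaga, *Electron-phonon interaction in Kondo lattice systems*, arXiv:2007.14309.
11. Z.-C. Wei and C. Zhao, *Lieb's theorem for Bose Hubbard models*, arXiv:2506.10319.
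12. H. Katsura and T. Miyao, *Stability of Kollar–Strack–Vollhardt ferromagnetism under Holstein and quantized radiation couplings*, arXiv:2611.40300.
13. R. S. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. **24** (1986) 153.
14. I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16** (1963) 1301.
15. S. Liang, B. Douçot and P. W. Anderson, Phys. Rev. Lett. **61** (1988) 365.
16. W. G. Faris, *Invariant cones and uniqueness of the ground state for fermion systems*, J. Math. Phys. **13** (1972) 1285.
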